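\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fL}{\mathfrak L}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathsf M}
\newcommand{\se}{\mathsf e}
\newcommand{\ep}{\epsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
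\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}
\title[Finite $W$-superalgebras of types A and Q]{Finite $W$-superalgebras of types A and Q\\ via shifted super Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be an arbitrary even nilpotent functional on the queer Lie superalgebra $\fq_N$. Its finite $W$-superalgebra is shown to be a truncation of a shifted subalgebra of the queer super Yangian, and is presented by generators and relations. This is one case of a theorem on matrices over any Frobenius superalgebra, valid in every characteristic other than $2$. Another case extends Peng's theorem on $\gl_{M|N}$ to odd characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Finite $W$-algebras arise from enveloping algebras by quantum Hamiltonian reduction at a nilpotent element \cite{Pr,GG}. The definition supplies neither generators nor relations, and in type A both come from Yangians. Ragoucy and Sorba \cite{RS} treated nilpotent matrices with Jordan blocks of equal size. Brundan and Kleshchev \cite{BK2} reached all nilpotent matrices by introducing shifted Yangians, and Goodwin and Topley \cite{GT2} carried their theorem to positive characteristic. For types B, C and D, see \cite{LPTTW}.

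For $\gl_{M|N}$ over $\mathbb C$, following the special cases in \cite{BR,BBG}, Peng \cite[Theorem 10.1]{Pe} identified the finite $W$-superalgebra of every even nilpotent element with a truncated shifted super Yangian. Applications to representation theory appear in \cite{LP}. Super Yangians have also been studied in positive characteristic \cite{Hu,CHW}, but we know of no general isomorphism theorem there.

The second super analogue of $\gl_N$ is the queer Lie superalgebra $\fq_N$. Its Yangian is due to Nazarov \cite{Na2} and its finite $W$-superalgebras to Zhao \cite{Zh}. Poletaeva and Serganova proved that the $W$-superalgebra is a quotient of a queer Yangian for regular \cite{PS1} and rectangular \cite{PS2} Jordan types. The problem of an arbitrary Jordan type is posed in \cite{PS2} and \cite{Pe}. It is raised again by Chang and Wang \cite{CW}, who found a Drinfeld presentation of the unshifted queer Yangian.

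This article solves that problem by a theorem which also contains Peng's. Let $\Bbbk$ be a field of characteristic different from $2$, let $A$ be a Frobenius superalgebra, and let $\g=\End(\Bbbk^{M|N})\otimes A$. A pyramid $\pi$ with row lengths $p=(p_1\le\dots\le p_n)$ determines a finite $W$-superalgebra $\W_\pi$ of $\g$. We define a shifted super Yangian $Y(p)$ by generators and relations, and Theorem \ref{main} gives an explicit isomorphism
\[
Y(p)\big/\big(\text{the coefficients of negative powers of $u$ in } D_1\big)\ \xrightarrow{\ \sim\ }\ \W_\pi .
\]
Theorem \ref{embed} embeds $Y(p)$ in a Yangian defined by an RTT relation. The choice $A=\Bbbk$ gives $\gl_{M|N}$. The Clifford superalgebra on one generator gives $\fq_N$ (Corollary \ref{queer}), and $A=\Bbbk[t]/(t^d)$ gives truncated current algebras. Characteristic $2$ and the orthosymplectic and periplectic series are not treated.

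Here is the approach. The outline, consisting of Gauss decomposition, baby comultiplication and a dimension count, is that of \cite{BK1,BK2,Pe}. We let the spectral parameter commute with $A$ only up to the Nakayama automorphism, as in Savage's affine wreath product algebras \cite{Sa}, and we keep the shift in the leading powers of the diagonal series, as in \cite{FPT}.

Three long verifications in \cite{Pe} are replaced by short arguments which work for every $A$. First, the baby comultiplications are obtained as subquotients of the coproduct, so no relation has to be checked. Second, the Serre relations are imposed only in the lowest degree, where a degree estimate proves them. Third, the invariance of the generators follows from a noncommutative form of the gauge transformations of Drinfeld and Sokolov \cite{DS}. This last step uses the cohomological argument of \cite{GG} and the idea of translation from \cite{BK3,Go}. The matrix to which it is applied is a variant of the Lax operators of \cite{DKV,DFV}.

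In \S\ref{sW} and \S\ref{sY} we define the $W$-superalgebras and the Yangian. The shifted Yangian is introduced in \S\ref{sS}, its baby comultiplications in \S\ref{sB} and its truncation in \S\ref{sT}. The invariants are constructed in \S\ref{sI}, and \S\ref{sM} contains the main theorem.

All tensor products obey the sign rule, and $[\,,\,]$ is the supercommutator. Multilinear identities are written for even elements. The signs for odd elements are recovered by extending scalars to a Grassmann algebra.

\section{Finite $W$-superalgebras and pyramids}\label{sW}

\subsection{Frobenius superalgebras}
A \emph{Frobenius superalgebra} is a finite dimensional unital superalgebra $A$ with an even linear form $\tr$ such that the pairing $\tr(xy)$ is non-degenerate. Its Nakayama automorphism $\psi$ is defined by $\tr(xy)=\tr(y\psi(x))$. We write $\check y=\psi^{-1}(y)$.

Let $\Omega\in A\otimes A$ be the even tensor with $(\tr\otimes1)(\Omega(y\otimes1))=y$ for all $y$. Pairing the first factor with an arbitrary element shows that
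\begin{equation}\label{Om}
\begin{gathered}
\Omega(y\otimes1)=(1\otimes y)\Omega,\qquad \Omega(1\otimes y)=(\check y\otimes 1)\Omega,\\
(\psi\otimes\psi)\Omega=\Omega,\qquad \Omega_{21}=(\psi\otimes1)\Omega .
\end{gathered}
\end{equation}
Let $U(A)$ be the enveloping algebra of $A$ viewed as a Lie superalgebra. Let $X\in A\otimes U(A)$ be $\Omega$ with its second factor placed in $U(A)$. Then $\tr(Xy)=y\in U(A)$, and
\begin{equation}\label{adX}
[1\otimes y,X]=Xy-\check yX .
\end{equation}
We use the symbols $\tr,\psi,\Omega,X$ for every Frobenius superalgebra that occurs.

The main example besides $\Bbbk$ is $\Cl=\Bbbk\oplus\Bbbk c$, where $c$ is odd, $c^2=1$ and $\tr(1)=1$. Here $\psi(c)=-c$, and the Lie superalgebra $\End(\Bbbk^N)\otimes\Cl$ is $\fq_N$.

\subsection{Pyramids}
Fix $A$ and a $01$-sequence $\Upsilon$ of length $n$. Let $\Bbbk^\Upsilon$ be the superspace with a basis of these parities. Put
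\[
B=\End(\Bbbk^\Upsilon)\otimes A,
\]
with the form $\operatorname{str}\otimes\tr$. The matrix units $\ep_{ij}\in B$ are fixed by $\psi$. Write $\ep_i=\ep_{ii}$ and $B_{ij}=\ep_iB\ep_j$.

A \emph{shift datum} is a pair of weakly increasing sequences $\alpha,\beta\in\mathbb Z_{\ge0}^n$. We put
\[
p_i=\alpha_i+\beta_i,\qquad s_{ij}=\max(\beta_j-\beta_i,\ \alpha_i-\alpha_j).
\]
The diagram $\pi$ of $(\alpha,\beta)$ consists of the boxes $a=(i,c)$ with $-\alpha_i\le c<\beta_i$. Here $\row(a)=i$ and $\col(a)=c$. If $\beta_1\ge1$, then $\pi$ is a \emph{pyramid} with shift matrix $(s_{ij})$. Every pyramid of \cite{BK2,Pe} arises in this way, by giving the number $0$ to a tallest column.

Let $\g$ be the algebra of matrices $(y_{ab})_{a,b\in\pi}$ with $y_{ab}\in B_{\row(a),\row(b)}$, and let $\tr y=\sum_a\tr y_{aa}$. Thus $\g\cong\End(\Bbbk^{M|N})\otimes A$, where $M$ and $N$ count the boxes in even and odd rows. Let $\g(k)$ consist of the matrices supported where $\col(b)-\col(a)=k$, and set
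\[
\fm=\bigoplus_{k>0}\g(k),\qquad \fb=\bigoplus_{k\ge0}\g(k),\qquad \fp=\bigoplus_{k\le0}\g(k).
\]
Let $e\in\g(-1)$ have the entry $\ep_i$ in each position $((i,c+1),(i,c))$, and zeros elsewhere. It is nilpotent of Jordan type $p$. Put $\chi(y)=\tr(ey)$. For the rest of this section $\pi$ is a pyramid.

\begin{lemma}\label{slice}
The map $\fm\to\fb$, $y\mapsto ey-\check ye$, is injective. Its image has a complement $\fs$ which is homogeneous with respect to the degree $k$ and the pair of rows $(i,j)$. The corresponding component of $\fs$ has the superdimension of $B_{ij}$ if
\begin{equation}\label{range}
s_{ij}\le k<s_{ij}+\min(p_i,p_j),
\end{equation}
and is zero otherwise.
\end{lemma}
\begin{proof}
The equation $ey=\check ye$ says that $y_{(i,c-1),(j,d)}=\check y_{(i,c),(j,d+1)}$ for all boxes $(i,c),(j,d)$, where entries outside $\pi$ are zero. Suppose $y_{ab}\ne0$ with $a=(i,c)$, $b=(j,c+k)$ and $k>0$. Then the pair $(a,b)$ can slide inside $\pi$ to the right until $a$ is last in its row, and to the left until $b$ is first in its row. Hence $\beta_j-\beta_i\ge k$ and $\alpha_i-\alpha_j\ge k$, which contradicts monotonicity.

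The number of pairs of boxes $(i,c),(j,c+k)$ equals $\min(p_i,p_j)$ for $0\le k\le s_{ij}$, and then drops by one at each step until it is zero. This gives the dimensions.
\end{proof}

\subsection{Finite $W$-superalgebras}
Let $I_\chi$ be the left ideal of $U(\g)$ generated by all $y-\chi(y)$ with $y\in\fm$. We identify $Q=U(\g)/I_\chi$ with $U(\fp)$. The algebraic supergroup $\M=1+\fm$ acts on $Q$ through the adjoint action, and $y\in\fm$ acts infinitesimally by $q\mapsto(y-\chi(y))q$. As in \cite{GT1}, define
\[
\W_\pi=Q^{\M}\subseteq U(\fp).
\]
In characteristic zero this is $Q^{\fm}$, the usual finite $W$-superalgebra. For $w\in\W_\pi$ we have $I_\chi w=0$. Hence right multiplication by $w$ in $U(\fp)$ commutes with $\M$, and $\W_\pi$ is a subalgebra.

The \emph{Kazhdan filtration} $F_d$ gives $\g(-k)$ the degree $k+1$, and $[F_k,F_l]\subseteq F_{k+l-1}$. We have $\gr Q=\Bbbk[e+\fb]$, with the image of $X$ as the generic point. By \eqref{Om},
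\begin{equation}\label{AdX}
(1\otimes\operatorname{Ad}g)X=\check g^{-1}Xg ,
\end{equation}
so the action on $\gr Q$ comes from the gauge transformations $Z\mapsto\check g^{-1}Zg$ of $e+\fb$.

By Lemma \ref{slice}, for $Z\in e+\fb$ the equation $Zg=\check gS$ can be solved uniquely, one degree at a time, with $g\in\M$ and $S\in e+\fs$. This gives a graded isomorphism of affine superschemes
\begin{equation}\label{prod}
\M\times(e+\fs)\xrightarrow{\sim}e+\fb,\qquad (g,S)\mapsto\check gSg^{-1},
\end{equation}
where coordinates have degree $k$ on $\g(k)\subset\fm$ and degree $k+1$ on $\g(k)\subset\fb$. In particular,
\begin{equation}\label{upper}
\gr\W_\pi\subseteq\Bbbk[e+\fb]^\M\cong\Bbbk[e+\fs].
\end{equation}

The next lemma is familiar in characteristic zero; see \cite{BK2,PS1} for $\gl_N$ and $\fq_N$.

\begin{lemma}\label{miura}
The projection $\mu:U(\fp)\to U(\g(0))$ is injective on $\W_\pi$.
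\end{lemma}
\begin{proof}
It suffices to show that an invariant function on $e+\fb$ which vanishes on $e+\g(0)$ is zero. We may assume $\Bbbk$ algebraically closed. Let $z\in\g(0)$ be a scalar $z_c$ on column $c$, chosen so that all operators $z_c-z_d\psi^{-1}$ with $c<d$ are invertible.

The differential at $(1,e+z)$ of the action map $\M\times(e+\g(0))\to e+\fb$ is
\[
(y,t)\mapsto(e+z)y-\check y(e+z)+t .
\]
It is triangular with respect to the grading, and its diagonal blocks are the identity and the operators above. So the action map is an isomorphism on formal neighbourhoods, and pullback along it is injective. The function in question pulls back to zero.
\end{proof}

\section{The super Yangian}\label{sY}

\subsection{RTT presentation}
Let $\A=B((u^{-1}))$, with the rule $uy=\check yu$. Write $\A=\A_+\oplus\A_-$, where $\A_+=B[u]$ and $\A_-=u^{-1}B[[u^{-1}]]$. Conjugation by $u$ preserves both summands. The form $\Res(\sum y_ku^k)=\tr(y_{-1})$ satisfies $\Res(xy)=\Res(yx)$, and it puts $\A_+$ and $\A_-$ in duality.

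A \emph{series over} a superalgebra $U$ is an even element $Z$ of $(B\otimes U)((u^{-1}))$. We write $Z=Z_++Z_-$ and $Z_{ij}=\ep_iZ\ep_j$. The \emph{coefficients} of $Z$ are the elements
\[
Z\ang x=\Res(Zx)\in U,\qquad x\in B[u,u^{-1}].
\]

\begin{definition}
The super Yangian $Y$ is generated by the coefficients of a series $T\in1+\A_-$, subject to
\begin{equation}\label{adler}
[T\ang x,T]=(Tx)_+T-T(xT)_+,\qquad x\in B[u,u^{-1}].
\end{equation}
\end{definition}

Any series satisfying \eqref{adler} will be called a \emph{solution}. To put \eqref{adler} in RTT form, take two copies of $\A$, with variables $u$ and $v$. Write $Z'$ and $Z''$ for $Z$ placed in the first and second copy, and work in $(B\otimes B\otimes U)((v^{-1}))((u^{-1}))$. The tensor
\[
r=\sum_{k\ge0}u^{-1}v^k\,\Omega\,u^{-k}
\]
satisfies
\begin{equation}\label{pair}
\Res'(rx')=x_+,\qquad\Res''(rx'')=x_- .
\end{equation}
Hence \eqref{adler} is equivalent to
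\begin{equation}\label{RTT}
(1-r)T'T''=T''T'(1-r).
\end{equation}
From \eqref{Om} we get, for $y,z\in B$,
\[
ry'z''=z'y''r,\qquad uv\,r=r\,uv,\qquad ur-rv=\Omega,\qquad ru-vr=\Omega_{21}.
\]
Therefore $r^2u=r(vr+\Omega_{21})=ur^2-\Omega r+r\Omega_{21}=ur^2$. It follows that $r^2$ is \emph{central}.

By \eqref{RTT}, the powers of $u$ are solutions, and so is a product of solutions whose coefficients supercommute. The series $u-X$ over $U(B)$ is also a solution. Indeed, for $x=u^ky$ with $y\in B$, both sides of \eqref{adler} vanish unless $k=-1$, and that case is \eqref{adX}.

Relation \eqref{adler} is unchanged when all products are reversed. Since $B^{\rm op}\cong\End(\Bbbk^\Upsilon)\otimes A^{\rm op}$, each statement about $Y$ has a \emph{mirror image}. In it products are reversed, and upper and lower triangular matrices are exchanged.

\begin{remark}\label{naz}
Let $\mathsf P$ be the super permutation. For $A=\Bbbk$ we have $r=\mathsf P/(u-v)$, and $Y$ is the super Yangian of \cite{Na1}.

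Now let $A=\Cl$ and $\Upsilon=0^n$, and let $\omega$ be the involution $E_{ij}\mapsto E_{-i,-j}$ of $\End(\Bbbk^{n|n})$. The substitution $u=w\operatorname{diag}(1_n,-1_n)$ identifies $\A$ with the algebra of Laurent series $x(w)$ satisfying $\omega(x(w))=x(-w)$. The form $\Res$ becomes half the residue of the supertrace. By \eqref{pair},
\[
r=\frac{\mathsf P}{w_1-w_2}+\frac{(1\otimes\omega)\mathsf P}{w_1+w_2},
\]
so $Y$ is the queer super Yangian $Y(\fq_n)$ of \cite{Na2}.
\end{remark}

\subsection{Gauss decomposition and reduced forms}
For a shift datum put $u^\alpha=\sum_i u^{\alpha_i}\ep_i$. Let $\T_{\alpha\beta}(U)$ be the set of series $P=u^\alpha Su^\beta$ over $U$ with $S\in1+\A_-$.

Such a series has a unique Gauss decomposition $P=FDE$, with $F$ lower unitriangular, $D$ diagonal and $E$ upper unitriangular relative to the $\ep_i$. By induction on the distance from the diagonal, there are unique unitriangular factorizations
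\[
F=K_-F^\circ,\qquad E=E^\circ K_+,
\]
with $K_\pm$ polynomial in $u$ and $E^\circ,F^\circ\in1+\A_-$. We call $P^\circ=F^\circ DE^\circ$ the \emph{reduced form} of $P$. The series
\[
D_i=D_{ii},\qquad E_i=E^\circ_{i,i+1}=(E_{i,i+1})_-,\qquad F_i=F^\circ_{i+1,i}=(F_{i+1,i})_-
\]
are the \emph{Gauss data} of $P$. The construction has the following properties.
\begin{itemize}
\item The reduced form lies in $\T_{\alpha\beta}(U)$ and commutes with homomorphisms of $U$.
\item It does not change when $P$ is multiplied on the left by a lower, or on the right by an upper, unitriangular polynomial.
\item Give the coefficients of $u^{-k}$ in $S$ the degree $k$. Then the coefficients of $u^{-k}$ in $u^{-\alpha}P^\circ u^{-\beta}$, and in the Gauss factors of $S$, are homogeneous polynomials of degree $k$ in these.
\end{itemize}
Let $Y_{\alpha\beta}\subseteq Y$ be the subalgebra generated by the coefficients of $(u^\alpha Tu^\beta)^\circ$.

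\section{Shifted super Yangian: Drinfeld's presentation}\label{sS}

\begin{definition}\label{def}
The shifted super Yangian $Y(p)$ is generated by the coefficients of series
\[
D_i\in u^{p_i}\big(\ep_i+(\A_-)_{ii}\big),\qquad E_i\in(\A_-)_{i,i+1},\qquad F_i\in(\A_-)_{i+1,i}.
\]
Put $\se_i=E_i\ang{\ep_{i+1,i}}$. The relations are
\begin{align}
[D_i\ang w,D_j]&=\delta_{ij}\big((D_iw)_+D_i-D_i(wD_i)_+\big),\label{R1}\\
[D_j,E_i\ang x]&=\delta_{ij}D_i(E_ix)_--\delta_{i+1,j}D_{i+1}(xE_i)_-,\label{R2}\\
[E_i\ang x,F_j]&=-\delta_{ij}(D_{i+1}xD_i^{-1})_-,\label{R3}\\
[E_i\ang x,E_i]&=\big(E_i(xE_i)_--(E_ix)_+E_i\big)_-,\label{R4}\\
[E_i\ang{zx},E_{i+1}]&=\big(z[E_i\ang x,E_{i+1}]+(z(xE_i)_-)_+E_{i+1}\big)_-,\label{R5}\\
[E_i\ang x,E_j]&=0\quad\text{if }|i-j|>1,\label{R6}\\
[\se_i,[\se_i,\se_{i\pm1}]]&=0,\qquad[[\se_{i-1},\se_i],[\se_i,\se_{i+1}]]=0,\label{R7}
\end{align}
for $w\in B_{ii}[u,u^{-1}]$, $x\in B_{i+1,i}[u]$ and $z\in B_{i+1,i+1}[u]$, together with the mirror images of \eqref{R2} and \eqref{R4}--\eqref{R7}. These are obtained by reversing all products and replacing $E$, $B_{i+1,i}$, $\ep_{i+1,i}$ by $F$, $B_{i,i+1}$, $\ep_{i,i+1}$.
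\end{definition}

\begin{proposition}\label{rels}
The Gauss data of $u^\alpha Tu^\beta$ satisfy \eqref{R1}--\eqref{R6} and their mirror images.
\end{proposition}
\begin{proof}
By symmetry we need not treat the mirror images. The first three steps adapt the method of \cite{BK1} and concern the case $\alpha=\beta=0$.

\emph{Step 1: reduction to $n\le3$.} Write a tilde for the inverse, and put $r_{ij}=\ep_i'r\ep_j'=\ep_j''r\ep_i''$. Relation \eqref{RTT} gives $[T',\tilde T'']=T'r\tilde T''-\tilde T''rT'$, that is,
\begin{equation}\label{TT}
[T'_{ij},\tilde T''_{kl}]=\delta_{jk}\sum_hT'_{ih}r_{hj}\tilde T''_{hl}-\delta_{il}\sum_h\tilde T''_{kh}r_{ih}T'_{hj}.
\end{equation}
If $\ep$ is a sum of some of the $\ep_i$, then $\ep'\ep''$ commutes with $r$. So $\ep T\ep$ and $(\ep\tilde T\ep)^{-1}$ are solutions for $\ep B\ep$.

Consider an upper left corner of $T$ and the inverse of the complementary corner of $\tilde T$. Their Gauss factors are the corresponding corners of $F,D,E$, and their coefficients supercommute by \eqref{TT}. This proves \eqref{R1}, \eqref{R6}, the vanishing cases of \eqref{R2}, and \eqref{R3} for $|i-j|>1$. It also reduces the remaining relations to $n=2,3$.

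\emph{Step 2: $n=2$.} Write $E,F$ for $E_1,F_1$. Then
\[
T=\begin{pmatrix}D_1&D_1E\\FD_1&D_2+FD_1E\end{pmatrix},\qquad
\tilde T=\begin{pmatrix}\tilde D_1+E\tilde D_2F&-E\tilde D_2\\-\tilde D_2F&\tilde D_2\end{pmatrix}.
\]
Put
\[
\partial_1=r_{11}E''-E'r_{21},\qquad\partial_2=r_{12}E''-E'r_{22},\qquad\partial_3=F''r_{11}-r_{12}F'.
\]
The cases $ijkl=1112,\ 1222,\ 1121$ of \eqref{TT} read
\begin{equation}\label{DE}
[D_1',E'']=D_1'\partial_1,\qquad[E',\tilde D_2'']=-\partial_2\tilde D_2'',\qquad[D_1',F'']=-\partial_3D_1'.
\end{equation}
Pairing the copy which contains $E$ with $x$ and using \eqref{pair}, we obtain \eqref{R2} from the first two.

Take $ijkl=1221$, and put $\Sigma=D_1'\partial_2\tilde D_2''F''+\tilde D_2''\partial_3D_1'E'$. By \eqref{DE}, the left side of \eqref{TT} is $-D_1'\tilde D_2''[E',F'']+\Sigma$. The right side is $D_1'r_{12}\tilde D_1''-\tilde D_2''r_{12}D_2'+\Sigma$. Hence
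\[
[E',F'']=\tilde D_1'r_{12}D_2'-D_2''r_{12}\tilde D_1''.
\]
Pair the first copy with $x$ and take negative parts to get \eqref{R3}.

The case $ijkl=1212$ says that $D_1'E'$ commutes with $E''\tilde D_2''$. By \eqref{DE} this becomes $E'E''=(\ep_1'E''-\partial_1)(E'\ep_2''+\partial_2)$. We expand the product. Since $r^2$ is central, $E'r_{21}r_{12}E''=r_{11}^2E'E''$, and so
\[
(1-r_{11}^2)E'E''=(1-r_{11})\big(E''E'(1-r_{22})+E''r_{12}E''\big)+E'r_{21}E'(1-r_{22}).
\]
Neither the last term nor $(1-r_{11})^{-1}$ involves negative powers of $v$. After multiplying on the left by $(1-r_{11})^{-1}$, we see that $[E',E'']$ is the negative part, with respect to $v$, of
\[
E''r_{12}E''-r_{11}E'E''-E''E'r_{22}.
\]
Pairing the first copy with $x$ gives $[E\ang x,E]=(ExE-(Ex)_+E-E(xE)_+)_-$, which is \eqref{R4}.

\emph{Step 3: $n=3$.} We have $T_{1h}=D_1E_{1h}$, $\tilde T_{h3}=\tilde E_{h3}\tilde D_3$ and $\tilde T_{32}=-\tilde D_3F_2$. By Step 1, $D_1$ and $\tilde D_3$ can be cancelled in the cases $1232$ and $1223$ of \eqref{TT}. The first case gives $[E_1',F_2'']=0$, which together with its mirror image completes \eqref{R3}. The second gives
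\[
[E_1',E_2'']=E_1'r_{22}E_2''-r_{12}\tilde E_{13}''-E_{13}'r_{32}.
\]
Therefore
\begin{equation}\label{EE}
[E_1\ang x,E_2]=\big((xE_1)_+E_2-x\tilde E_{13}\big)_- .
\end{equation}

\emph{Step 4: the shift.} The Gauss factors of $u^\alpha Tu^\beta$ are $\hat F=u^\alpha Fu^{-\alpha}$, $\hat D=u^\alpha Du^\beta$ and $\hat E=u^{-\beta}Eu^\beta$. We have
\[
\hat D_i\ang w=D_i\ang{u^{\beta_i}wu^{\alpha_i}},\qquad\hat E_{i,i+1}\ang x=E_i\ang{u^{\beta_{i+1}}xu^{-\beta_i}},
\]
and the last argument is a polynomial. Substitute these arguments in the identities already proved. Multiply on both sides by the powers of $u$ which put a hat on the series in the commutator. If that series is $E_j$ or $F_j$, take negative parts afterwards.

Conjugation by $u$ commutes with $Z\mapsto Z_\pm$, and $(u^kZu^l)_-=(u^kZ_-u^l)_-$ for $k+l\ge0$. So \eqref{R1}--\eqref{R4}, \eqref{R6} and \eqref{EE} persist, with the new Gauss data on the left and the full entries of $\hat D$, $\hat E$, $\hat E^{-1}$ on the right.

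It remains to remove the polynomial parts of the entries of $\hat E$. They do not contribute to \eqref{R2}. If $\hat E_{i,i+1}=E_++E_-$, then the terms of \eqref{R4} which contain $E_+$ add up to
\[
\big(E_+(xE_-)_--E_+x(E_++E_-)-(E_-x)_+E_+\big)_-=0 .
\]
Finally, write \eqref{EE} for $zx$ and subtract the negative part of $z$ times \eqref{EE} for $x$. The terms with $\tilde E_{13}$ cancel, leaving $\big((z(x\hat E_{12})_-)_+\hat E_{23}\big)_-$. This depends only on the negative parts of $\hat E_{12}$ and $\hat E_{23}$, and \eqref{R5} follows.
\end{proof}

Relation \eqref{R7} will be verified in \S\ref{sM}. We now find a spanning set for $Y(p)$. Consider the subalgebra
\[
\fL=\bigoplus_{i,j}\fL_{ji}\subseteq\A_+,\qquad\fL_{ji}=\bigoplus_{k\ge s_{ij}}B_{ji}u^k,
\]
graded by the degree in $u$. Put $\eta_i=\ep_{i+1,i}u^{s_{i,i+1}}$ and $\zeta_i=\ep_{i,i+1}u^{s_{i+1,i}}$. Then $\fL_{i+1,i}=\eta_i\fL_{ii}=\fL_{i+1,i+1}\eta_i$, and similarly for $\zeta_i$.

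Define a linear map $\xi:\fL\to Y(p)$ as follows. On the \emph{tridiagonal} components $\fL_{ii}$, $\fL_{i+1,i}$, $\fL_{i,i+1}$, let $-\xi(x)$ be respectively
\[
(u^{-\alpha_i}D_iu^{-\beta_i})\ang x,\qquad(u^{\beta_i}E_iu^{-\beta_{i+1}})\ang x,\qquad(u^{-\alpha_{i+1}}F_iu^{\alpha_i})\ang x .
\]
These are the generators of $Y(p)$, and $\xi(\eta_i)=-\se_i$. For $i<j$, $x\in\fL_{ji}$ and $y\in\fL_{ij}$, set recursively
\[
\xi(\eta_jx)=[\xi(\eta_j),\xi(x)],\qquad\xi(y\zeta_j)=[\xi(y),\xi(\zeta_j)].
\]
Fix an ordered basis of $\fL$ consisting of homogeneous elements of the spaces $B_{ji}u^k$. A \emph{supermonomial} is an ordered product of elements $\xi(x)$, with $x$ in this basis, in which no odd factor is repeated.

\begin{proposition}\label{span}
The supermonomials span $Y(p)$.
\end{proposition}
\begin{proof}
Define the loop filtration by giving each generator $\xi(x)$ the degree of $x$. For homogeneous $x\in\fL$, write $\bar x$ for the symbol of $\xi(x)$ in that degree.

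If instead each generator is given the degree $\deg x+1$, then each of \eqref{R1}--\eqref{R6} equates commutators of total degree $d$ with a homogeneous polynomial of degree $d-1$. So only the linear terms of that polynomial survive in the loop graded algebra. For tridiagonal elements this yields the following relations and their mirror images.
\begin{enumerate}
\item[(a)] $[\bar x,\bar y]=\overline{[x,y]}$ if $x\in\fL_{ii}$, or if $x\in\fL_{i+1,i}$ and $y\in\fL_{j,j+1}$.
\item[(b)] $[\bar x,\bar y]=0$ if $x\in\fL_{i+1,i}$, $y\in\fL_{j+1,j}$ and $|i-j|\ne1$.
\item[(c)] $[\overline{yz},\bar x]=[\bar y,\overline{zx}]$ if $y\in\fL_{i+2,i+1}$, $z\in\fL_{i+1,i+1}$ and $x\in\fL_{i+1,i}$.
\end{enumerate}
Let $x_h,y_h$ denote arbitrary elements of $\fL_{h+1,h}$. We claim that
\begin{equation}\label{serre}
[\bar y_i,[\bar x_i,\bar x_{i\pm1}]]=0,\qquad[[\bar x_{i-1},\bar y_i],[\bar x_i,\bar x_{i+1}]]=0 .
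\end{equation}
In the first expression, (c) lets us replace $x_i$ by $\eta_i$ at the cost of changing $x_{i\pm1}$. By (b) we can then exchange the first two arguments, up to sign, and do the same for $y_i$. In the second expression, (c) replaces both $x_i$ and $y_i$ by $\eta_i$. The resulting identities follow from \eqref{R7} by applying $\operatorname{ad}\bar z$ for $z\in\fL_{i-1,i-1}$ and $z\in\fL_{i+2,i+2}$. Indeed, by (a) these operators kill $\bar\eta_i$ and turn $\bar\eta_{i\mp1}$ into an arbitrary $\bar x_{i\mp1}$. This proves the claim.

By (b) and (c), the nested commutator $[\bar x_{j-1},[\dots,[\bar x_{i+1},\bar x_i]\dots]]$ equals $\overline{x_{j-1}\cdots x_i}$. Its commutator with $\bar y_h$ is another such element if $h=i-1$ or $h=j$. It is zero by (b) if $h<i-1$ or $h>j$. For $i\le h<j$ it is zero as well. To see this, use (b) to group the factors with indices $h+1,h,h-1$ which occur into a single commutator. That commutator is killed by $\operatorname{ad}\bar y_h$, by (b), \eqref{serre} and the Jacobi identity, and so are all other factors.

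Hence the $\bar x$ with $x\in\fL_{ji}$, $i<j$, span the Lie superalgebra generated by the $\bar x_h$. The mirror statement also holds. By (a), the span of all $\bar x$ is stable under commutators with the generators, so it is a Lie superalgebra which generates the loop graded algebra. As $2$ is invertible, the symbols of the supermonomials span that algebra.
\end{proof}

\section{Baby comultiplications}\label{sB}

Let $0\le k<n$ and $\ep=\ep_{k+1}+\dots+\ep_n$. Let $(\alpha,\dot\beta)$ be a shift datum with $\dot\beta_{k+1}=\dots=\dot\beta_n$. Let $\beta$ be obtained from $\dot\beta$ by adding $1$ to these entries, so that a column is added on the right of the diagram. Put
\[
\Lambda=(1-\ep)+(u\ep-X_\ep),
\]
where $X_\ep$ is the matrix $X$ of $\ep B\ep$. For $\dot P\in\T_{\alpha\dot\beta}(U)$ we have $\dot P\Lambda\in\T_{\alpha\beta}(U\otimes U(\ep B\ep))$, and
\begin{equation}\label{redL}
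(\dot P\Lambda)^\circ=(\dot P^\circ\Lambda)^\circ .
\end{equation}
To prove \eqref{redL}, write $\dot P=K_-\dot P^\circ K_+$. Since $\dot\beta$ is constant on the last block, $\ep K_+\ep=\ep$. Hence $K_+\Lambda=\Lambda K$ for an upper unitriangular polynomial $K$.

\begin{theorem}\label{baby}
There is a homomorphism $\Delta_R:Y_{\alpha\beta}\to Y_{\alpha\dot\beta}\otimes U(\ep B\ep)$ such that
\[
(u^\alpha Tu^\beta)^\circ\mapsto\big((u^\alpha Tu^{\dot\beta})^\circ\Lambda\big)^\circ .
\]
Its mirror image $\Delta_L$ corresponds to adding a column on the left.
\end{theorem}
\begin{proof}
The series $S=u^{\dot\beta_n}(1-Xu^{-1})u^{-\dot\beta_n}$ over $U(B)$ is a solution. So $T\mapsto TS$ defines a homomorphism $\Delta:Y\to Y\otimes U(B)$. It sends $u^\alpha Tu^\beta$ to $\dot P\hat\Lambda$, where $\dot P=u^\alpha Tu^{\dot\beta}$ and $\hat\Lambda=u^{-\dot\beta}Su^\beta$.

The coefficients of $X(1-\ep)$ lie in the Lie subalgebra $\mathfrak r=(1-\ep)B$. Hence
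\[
\hat\Lambda=\Lambda K+R,\qquad K=1-\sum_{i\le k<j}u^{\dot\beta_n-\dot\beta_i}X_{ij},
\]
where $R$ has coefficients in $\mathfrak r$. The matrix $K$ is an upper unitriangular polynomial, and $u^\beta Ku^{-\beta}\in1+\A_-$.

Let $\mathcal J=Y\otimes\mathfrak rU(B)$, a right ideal. Since $\ep B\ep$ normalizes $\mathfrak r$, the sum
\[
\mathcal S=\big(Y\otimes U(\ep B\ep)\big)\oplus\mathcal J
\]
is a subalgebra in which $\mathcal J$ is a two-sided ideal. The sum is direct by the PBW theorem. Now
\[
\dot P\hat\Lambda K^{-1}=\dot P\Lambda+\dot PRK^{-1},
\]
and the last term has coefficients in $\mathcal J$. So $\dot P\hat\Lambda K^{-1}$ belongs to $\T_{\alpha\beta}(\mathcal S)$ and reduces to $\dot P\Lambda$ modulo $\mathcal J$. Its reduced form is $(\dot P\hat\Lambda)^\circ$. Therefore $\Delta(Y_{\alpha\beta})\subseteq\mathcal S$. Compose $\Delta$ with $\mathcal S\to\mathcal S/\mathcal J$ and apply \eqref{redL}.
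\end{proof}

Let $\ep^c$ be the sum of the $\ep_i$ over the rows which meet column $c$ of $\pi$. Then $\g(0)=\bigoplus_c\ep^cB\ep^c$. Let $\Lambda_c$ be the matrix $\Lambda$ formed from the summand in column $c$, and put
\[
\Pi=\Lambda_{-\alpha_n}\Lambda_{-\alpha_n+1}\cdots\Lambda_{\beta_n-1}\in\T_{\alpha\beta}\big(U(\g(0))\big).
\]

\begin{corollary}\label{iter}
There is a homomorphism $Y_{\alpha\beta}\to U(\g(0))$ with $(u^\alpha Tu^\beta)^\circ\mapsto\Pi^\circ$.
\end{corollary}
\begin{proof}
For the empty diagram take $T\mapsto1$. If $\beta_n>0$, remove the last column, and use Theorem \ref{baby}, induction and \eqref{redL}. If $\beta_n=0$, remove the first column and use the mirror statements.
\end{proof}

\section{Truncation}\label{sT}

Let $\pi$ be a pyramid. The \emph{truncated shifted super Yangian} $\overline Y(p)$ is the quotient of $Y(p)$ by the two-sided ideal generated by the coefficients of $(D_1)_-$. These coefficients span $\xi(\fL_{11}u^{p_1})$.

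Let $\fL^\pi$ be the sum of the spaces $B_{ji}u^k$ for which \eqref{range} holds. A supermonomial is \emph{admissible} if all its factors $\xi(x)$ have $x\in\fL^\pi$. The \emph{canonical degree} of a supermonomial is the sum of the numbers $\deg x+1$ over its factors.

\begin{proposition}\label{spantr}
The admissible supermonomials span $\overline Y(p)$.
\end{proposition}
\begin{proof}
We use the notation of the proof of Proposition \ref{span}, now in the loop graded algebra of $\overline Y(p)$. It suffices to show that $\bar x=0$ for $x$ in $\fL_{ji}u^{p_i}$ or $\fL_{ij}u^{p_i}$, whenever $i\le j$.

Suppose this holds for $\fL_{ii}u^{p_i}$, as it does when $i=1$. Commutators with $\bar\eta_i,\bar\eta_{i+1},\dots$ and $\bar\zeta_i,\bar\zeta_{i+1},\dots$ then give the statement for this $i$ and all $j$. For $x\in\fL_{i+1,i}u^{p_i}$, relation (a) gives
\[
0=[\bar x,\bar\zeta_i]=\overline{x\zeta_i}-\overline{\zeta_ix}=\overline{x\zeta_i}.
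\]
The elements $x\zeta_i$ fill $\fL_{i+1,i+1}u^{p_{i+1}}$, because $p_{i+1}=p_i+s_{i,i+1}+s_{i+1,i}$. Induction on $i$ completes the proof.
\end{proof}

\section{Invariants}\label{sI}

Let $\pi$ be a pyramid and $U$ any superalgebra. For even $Z\in\fb\otimes U$ put $H=u-Z$, and define a series $P(Z)$ by
\begin{equation}\label{path}
P(Z)_{ij}=\sum H_{a_1b_1}H_{a_2b_2}\cdots H_{a_tb_t}.
\end{equation}
The sum runs over all sequences of boxes such that $a_1$ is first in row $i$, $b_t$ is last in row $j$, and each $a_{h+1}$ is the right neighbour of $b_h$.

Give $u$ the degree $1$ and $Z_{ab}$ the degree $\col(b)-\col(a)+1$. Then $P(Z)_{ij}$ is homogeneous of degree $\alpha_i+\beta_j$, and $P(0)=u^\alpha u^\beta$. Hence $P(Z)\in\T_{\alpha\beta}(U)$.

\begin{lemma}\label{gauge}
Let $g\in1+\fm\otimes U$ be even, and write $\check g^{-1}(e+Z)g=e+Z_1$. Then $P(Z_1)^\circ=P(Z)^\circ$.
\end{lemma}
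\begin{proof}
Let $I$ and $J$ be the matrices whose $i$-th columns have the single entry $\ep_i$, at the first and at the last box of row $i$ respectively. Let $I^*,J^*,e^*$ be the transposes of $I,J,e$. Then $ee^*=1-II^*$, $e^*e=1-JJ^*$, $I^*e=0$ and $J^*e^*=0$.

The matrices $e^*H$ and $He^*$ lie in $\fm[u]\otimes U$, so they are nilpotent. Put
\[
\Phi=(1-e^*H)^{-1}J,\qquad\Psi=I^*(1-He^*)^{-1},\qquad\Theta=(1-e^*H)^{-1}e^*.
\]
Then $P(Z)=I^*H\Phi$. Let $L=u-e-Z$. We have $L\Phi=IP(Z)$ and $L\Theta=I\Psi-1$, as one checks by multiplying on the left by $e^*$ and by $I^*$. Consequently
\[
L^{-1}=\Phi P(Z)^{-1}\Psi-\Theta,\qquad P(Z)^{-1}=J^*L^{-1}I .
\]
Since $ug=\check gu$, we have $u-e-Z_1=\check g^{-1}Lg$. Therefore
\[
P(Z_1)^{-1}=(J^*g^{-1}\Phi)\,P(Z)^{-1}\,(\Psi\check gI)-J^*g^{-1}\Theta\check gI .
\]
For $y\in\fm$, the matrix $J^*yJ$ is strictly upper triangular and $I^*yI$ is strictly lower triangular, because $\beta$ and $\alpha$ are increasing. Also $J^*yI=0$, because every row meets column $0$. So the last term vanishes, and the two factors in parentheses are upper and lower unitriangular polynomials respectively. The lemma follows on taking inverses.
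\end{proof}

Now let $X$ be the matrix of $\g$. Write $X=X_\fp+X_\fm$ with $X_\fp\in\fb\otimes\fp$ and $X_\fm=\sum_ky^k\otimes y_k\in\g\otimes\fm$. Set
\[
\rho=\sum_ky^ky_k\in\g(0),\qquad P_\pi=P(X_\fp-\rho).
\]
For $A=\Bbbk$, the entry $\rho_{aa}$ is the sum of the super heights of the columns to the left of $a$. For $A=\Cl$ we have $\rho=0$.

By \eqref{Om}, $\rho y=\check y\rho$ for $y\in\g(0)$. So $y\mapsto\tr(\rho y)$ is a character of $\fp$, and $y\mapsto y-\tr(\rho y)$ defines an automorphism $\tau$ of $U(\fp)$. It commutes with $\mu$ and sends $X_\fp$ to $X_\fp-\rho$.

\begin{theorem}\label{inv}
All coefficients of $P_\pi^\circ$ belong to $\W_\pi$.
\end{theorem}
\begin{proof}
Write $g\cdot$ for the action of $\M$ on the tensor factor $Q$. We first construct an even element $\Gamma\in1+\fm\otimes Q$ such that
\begin{equation}\label{Gam}
g\cdot\Gamma=g^{-1}\Gamma\qquad(g\in\M).
\end{equation}
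Let $\M$ act on $V=\Bbbk1\oplus\fm$ by left multiplication, and place $\g(k)\subset V$ in degree $-k$. Let $\gamma:e+\fb\to\M$ be the first component of the inverse of \eqref{prod}. It satisfies $\gamma(\check g^{-1}Zg)=g^{-1}\gamma(Z)$, so it is an invariant of degree $0$ in $V\otimes\gr Q$.

The standard complex $V\otimes Q\otimes\Bbbk[\M]^{\otimes\bullet}$ has an exhaustive filtration which is bounded below. The associated graded complex computes $H^\bullet(\M,V\otimes\gr Q)$. By \eqref{prod} and the tensor identity, $V\otimes\gr Q$ is induced from the trivial subgroup, so $H^1$ vanishes. We can therefore correct any lift of $\gamma$, lowering the degree of its coboundary at each step, until it is invariant. Since $F_0Q=\Bbbk$, the result $\Gamma$ lies in $1+\fm\otimes Q$.

Form $X\Gamma\in\g\otimes Q$ using the action of $U(\g)$ on $Q$. Differentiating \eqref{Gam} gives $(1\otimes y)\Gamma=\chi(y)\Gamma-y\Gamma$ for $y\in\fm$. Hence $X_\fm\Gamma=(e-\rho)\Gamma$, and
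\[
X\Gamma=(e+X_\fp-\rho)\Gamma\quad\text{in }\g\otimes U(\fp).
\]
By \eqref{AdX} and \eqref{Gam}, the element $C=X\Gamma$ satisfies $g\cdot C=\check g^{-1}C$. The same is true of $\check\Gamma$.

Every $C$ with this property lies in $\check\Gamma(\g\otimes\W_\pi)$. Indeed, its lowest component $C_k\in\g(k)\otimes Q$ is invariant. The difference $C-\check\Gamma C_k$ has the same property and starts in a higher degree, so the assertion follows by induction.

We conclude that $\check\Gamma^{-1}(e+X_\fp-\rho)\Gamma=e+Z_1$ with $Z_1\in\fb\otimes\W_\pi$. By Lemma \ref{gauge}, $P_\pi^\circ=P(Z_1)^\circ$, and the right side is a series over $\W_\pi$.
\end{proof}

\section{Main theorem}\label{sM}

\begin{theorem}\label{main}
Let $A$ be a Frobenius superalgebra over a field of characteristic different from $2$. Let $\pi$ be a pyramid with arbitrary row parities and row lengths $p$. There is a unique isomorphism
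\[
\overline Y(p)\xrightarrow{\ \sim\ }\W_\pi
\]
which sends $D_i,E_i,F_i$ to the Gauss data of $P_\pi$. For every $d$, it maps the admissible supermonomials of canonical degree at most $d$ to a basis of $F_d\W_\pi$.
\end{theorem}
\begin{proof}
\emph{Step 1: relations \eqref{R1}--\eqref{R6}.} After $\mu$ is applied, only factors with $\col(a_h)=\col(b_h)$ remain in \eqref{path}, and the sum becomes a matrix product: $\mu(P_\pi)=\tau(\Pi)$. By Corollary \ref{iter}, Theorem \ref{inv} and Lemma \ref{miura}, there is a homomorphism
\begin{equation}\label{phi}
\phi_\pi:Y_{\alpha\beta}\to\W_\pi,\qquad(u^\alpha Tu^\beta)^\circ\mapsto P_\pi^\circ .
\end{equation}
By Proposition \ref{rels}, the Gauss data of $P_\pi$ satisfy \eqref{R1}--\eqref{R6} and their mirror images.

Let $\xi_\pi(x)\in\W_\pi$ be defined from these data by the formulas for $\xi(x)$. If $x$ is tridiagonal of degree $k$, then $\xi_\pi(x)$ is a homogeneous polynomial of degree $k+1$ in the entries of $X_\fp-\rho$. Since commutators lower the Kazhdan degree, $\xi_\pi(x)\in F_{k+1}\W_\pi$ for every $x\in\fL$ of degree $k$.

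\emph{Step 2: relation \eqref{R7}.} Grade $\g$ by $\mathbb Z^n$, giving the weight $\varepsilon_{\row(b)}-\varepsilon_{\row(a)}$ to the position $(b,a)$. This grading passes to $\W_\pi$ and is respected by \eqref{upper}. Put $\beta(\lambda)=\sum_i\beta_i\lambda_i$.

By Lemma \ref{slice}, a coordinate of weight $\varepsilon_j-\varepsilon_i$ on $\fs$ has degree at least $s_{ij}+1\ge\beta_j-\beta_i+1$. So a product of $t$ coordinates with total weight $\lambda$ has degree at least $\beta(\lambda)+t$. If $\lambda$ is not of the form $\varepsilon_j-\varepsilon_i$, then $t\ge2$. Hence $F_{\beta(\lambda)+1}\W_\pi$ contains no nonzero element of such a weight $\lambda$.

On the other hand, $\xi_\pi(\eta_i)$ has weight $\lambda=\varepsilon_{i+1}-\varepsilon_i$ and lies in $F_{\beta(\lambda)+1}$. Thus every iterated commutator of these elements lies in $F_{\beta(\lambda)+1}$, where $\lambda$ is its own weight. The weights in \eqref{R7} are not of the form $\varepsilon_j-\varepsilon_i$, so \eqref{R7} holds. For the mirror relations, use $-\alpha$ in place of $\beta$.

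The first diagonal Gauss factor of $P_\pi$ is $(P_\pi)_{11}$, which is a polynomial in $u$. We have therefore obtained a homomorphism $\overline Y(p)\to\W_\pi$ with $\xi(x)\mapsto\xi_\pi(x)$.

\emph{Step 3: injectivity.} For $x\in B_{ji}u^k\subset\fL$, define $\theta(x)\in\g(-k)$ by
\[
\theta(x)_{(j,c+k),(i,c)}=u^{-c-k-1}\,x\,u^{c+1}
\]
whenever both indices are boxes, all other entries being zero.

The map $\theta:\fL\to\fp$ is multiplicative. Indeed, for $k\ge s_{ij}$ the move $(i,c)\mapsto(j,c+k)$ preserves each of the conditions $c\ge-\alpha_i$ and $c\ge\beta_i$. So two successive moves from a box to a box pass through a box. The map $\theta$ is also injective on $\fL^\pi$. This is because different triples $(i,j,k)$ have disjoint supports, and these are nonempty in the range \eqref{range}.

By \eqref{path}, the part of $S=u^{-\alpha}P(Z)u^{-\beta}$ which is linear in $Z$ has $(i,j)$ entry
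\[
-\sum_{\row(a)=i,\ \row(b)=j}u^{\col(a)}Z_{ab}\,u^{-\col(b)-1}.
\]
For $Z=X_\fp$ it follows that the linear part of $-S\ang x$ is $\tr(X_\fp\theta(x))=\theta(x)$. The entries of the Gauss factors of $S$ have the same linear parts as the entries of $S$.

Now grade $U(\fp)$ by placing $\g(-k)$ in degree $k$. A product of $t$ entries of $X_\fp$ of total Kazhdan degree $k+1$ then has degree $k+1-t$. Hence, for tridiagonal $x$ of degree $k$,
\begin{equation}\label{lead}
\tau^{-1}\xi_\pi(x)=\theta(x)+(\text{terms of degree less than }k).
\end{equation}
Since $\theta$ is multiplicative, \eqref{lead} extends to all homogeneous $x\in\fL$ by taking commutators. By the PBW theorem for $\fp$, the images of the admissible supermonomials are linearly independent. By Proposition \ref{spantr}, the homomorphism is injective.

\emph{Step 4: surjectivity.} The admissible supermonomials of canonical degree at most $d$ have independent images in $F_d\W_\pi$. By Lemma \ref{slice}, their number is the dimension of the part of $\Bbbk[e+\fs]$ of degree at most $d$. By \eqref{upper}, this is at least $\dim F_d\W_\pi$. So these images form a basis of $F_d\W_\pi$.
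\end{proof}

We can now place the shifted Yangian inside $Y$.

\begin{theorem}\label{embed}
For every shift datum, sending $D_i,E_i,F_i$ to the Gauss data of $u^\alpha Tu^\beta$ defines an isomorphism $Y(p)\to Y_{\alpha\beta}\subseteq Y$. The supermonomials form a basis of $Y(p)$. In particular, Definition \ref{def} with $p=0$ is a presentation of $Y$.
\end{theorem}
\begin{proof}
Filter $Y$ by giving $T\ang x$ the degree $\deg x+1$. By \eqref{adler}, $\gr Y$ is supercommutative. So $F_lY$ is spanned by ordered supermonomials in the $T\ang x$ with $0\le\deg x<l$.

For $l\ge1$ consider the homomorphism
\[
\kappa_l:Y\to U(B)^{\otimes l},\qquad T\mapsto(u-X_0)\cdots(u-X_{l-1})u^{-l},
\]
where $X_c$ is the matrix $X$ of the $c$-th factor. It equals $\tau^{-1}\mu\phi_\pi$ for the rectangle $\alpha=0$, $\beta=(l,\dots,l)$. By Step 3 above, $\tau^{-1}\phi_\pi(T\ang x)$ has leading term $-\theta(x)$. Together with Lemma \ref{miura}, this shows that $\kappa_l$ is injective on $F_lY$.

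Now let $\pi_l$ be the pyramid of $(\alpha,\beta+l)$. Passing from $\beta$ to $\beta+l$ changes neither $\fL$, nor $Y_{\alpha\beta}$, nor the elements of $Y$ given by the formulas for $\xi(x)$. Apply $\tau^{-1}\mu\phi_{\pi_l}$ and then the augmentation in all columns other than $0,\dots,l-1$. The composite sends $(u^\alpha Tu^{\beta+l})^\circ$ to
\[
\big(u^\alpha(u-X_0)\cdots(u-X_{l-1})u^\beta\big)^\circ,
\]
so it is the restriction of $\kappa_l$. Hence $\phi_{\pi_l}$ is injective on $Y_{\alpha\beta}\cap F_lY$.

Taking $l$ large, we deduce from Theorem \ref{main} that \eqref{R7} and its mirror image hold in $Y$. With Proposition \ref{rels}, this gives a homomorphism $\iota:Y(p)\to Y_{\alpha\beta}$. Any finite set of supermonomials is admissible for $\pi_l$ when $l$ is large, so its image under $\phi_{\pi_l}\iota$ is linearly independent. By Proposition \ref{span}, $\iota$ is injective and the supermonomials form a basis.

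Finally, let $z$ be a coefficient of $(u^\alpha Tu^\beta)^\circ$ which is homogeneous of degree $d$, and take $l\ge\max(d,1)$. Then $z\in F_dY$ and $\phi_{\pi_l}(z)\in F_d\W_{\pi_l}$. By Theorem \ref{main}, $\phi_{\pi_l}(z)=\phi_{\pi_l}\iota(z_1)$ for a combination $z_1$ of supermonomials of canonical degree at most $d$. Since $\iota(z_1)\in F_dY$, we get $z=\iota(z_1)$. So $\iota$ is surjective.
\end{proof}

To state the queer case in the customary notation, let $D_i^{(k)},E_i^{(k)},F_i^{(k)}$ be the coefficients of $u^{-k}$ in the Gauss data of $T$ itself. Each has one even and one odd component. Up to signs, these are the block Gauss generators of \cite{CW}.

\begin{corollary}\label{queer}
Let $\chi$ be any even nilpotent functional on $\fq_N(\mathbb C)$, of Jordan type $p_1\le\dots\le p_n$. Let $\sigma=(s_{ij})$ be the shift matrix of any pyramid with these row lengths. Let $Y_\sigma(\fq_n)\subseteq Y(\fq_n)$ be generated by the components of
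\[
D_i^{(k)}\ (k>0),\qquad E_i^{(k)}\ (k>s_{i,i+1}),\qquad F_i^{(k)}\ (k>s_{i+1,i}).
\]
Then Definition \ref{def}, with $A=\Cl$ and $\Upsilon=0^n$, is a presentation of $Y_\sigma(\fq_n)$. The finite $W$-superalgebra of $\chi$ is isomorphic to
\[
Y_\sigma(\fq_n)\big/\big(D_1^{(k)}\mid k>p_1\big).
\]
\end{corollary}
\begin{proof}
After conjugation we may assume $\chi=\tr(e\,\cdot)$. The annihilator of $\chi$ is the kernel of $y\mapsto ey-\check ye$, which lies in $\fp$ by Lemma \ref{slice}. So placing $\g(k)$ in degree $-2k$ gives an even good grading for $\chi$. By \cite[Theorems 3.6 and 3.7]{Zh}, the finite $W$-superalgebra of $\chi$ is independent, up to isomorphism, of the good grading and of the Lagrangian subspace used to define it. Hence it is $\W_\pi$. Now apply Remark \ref{naz} and Theorems \ref{main} and \ref{embed}.
\end{proof}

\begin{corollary}
For every $A$ and every field of characteristic different from $2$, shifting the rows of a pyramid $\pi$ horizontally does not change the isomorphism class of $\W_\pi$.
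\end{corollary}
\begin{proof}
The definition of $\overline Y(p)$ involves only $A$, $\Upsilon$ and $p$.
\end{proof}

\begin{remark}
For $A=\Bbbk=\mathbb C$, Theorems \ref{main} and \ref{embed} give the isomorphism theorem of \cite{Pe}, with a different normalization of the generators. The parabolic generators used there are covered by \eqref{phi}. Indeed, if $\sigma$ vanishes on the diagonal blocks of a coarser decomposition, then $K_\pm$ are trivial on those blocks. The parabolic Gauss data therefore depend only on the reduced form.
\end{remark}

\end{document}
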